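\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sY}{\mathcal{Y}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{construction}[thm]{Construction}
\numberwithin{equation}{section}

\begin{document}

\title[Rational surfaces of degree 11 and sectional genus 11]{The two Hilbert functions of rational surfaces of degree 11 and sectional genus 11 in $\PP^4$}
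\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of v.\,Bothmer and Ranestad that a smooth rational surface of degree 11 and sectional genus 11 in $\PP^4$ has one of three Hilbert functions. The proof also shows that the third function, which they left open, does not occur. The same method recovers their classification of the surfaces with the second function.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Ellingsrud and Peskine \cite{EP}, smooth rational surfaces in $\PP^4$ belong to finitely many families. These are known up to degree $10$, see \cite{PR}. In degree $11$ the picture is incomplete, and already the passage from the Hilbert polynomial to the Hilbert function takes work.

Let $S\subset\PP^4$ be a smooth rational surface of degree $11$ and sectional genus $11$. Popescu \cite{Po} computed the cohomology of its ideal sheaf in twists up to $3$. Starting from this, v.\,Bothmer and Ranestad \cite{BR} proved that the Hilbert function of $S$ equals $\frac{11}2n^2-\frac92n+1$ for $n\ge6$, and that its values for $n=1,\dots,5$ are
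\[
(5,15,35,70,116),\quad(5,15,35,69,116)\quad\text{or}\quad(5,15,35,69,115).
\]
Surfaces with the first function were constructed in \cite{DES} and classified in \cite{Po}. Surfaces with the second were found in \cite{BEL} and classified in \cite{BR}. Whether the third occurs was left open. The proof in \cite{BR} uses Tate resolutions, complexes on Grassmannians and generic initial ideals, together with a case analysis of matrices over the exterior algebra and of residual space curves.

Our proof needs none of these. The surface contains a plane quintic, and we glue its plane $P$ to $S$ along this curve. The result is arithmetically Cohen--Macaulay, and it gives a linearly presented module $N$ with two generators that controls the Hilbert function. The Hodge index theorem shows that $N$ is supported in at most one point. If a general linear form did not map $N_3$ onto $N_4$, a general hyperplane would contain a $6$-secant line of $S\cup P$, and there are too few such lines. The rest is linear algebra.

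The paper is organized as follows. Section \ref{sPrelim} lists the results that we quote. In Section \ref{sPlanes} we construct $N$, and in Section \ref{sLines} we study $6$-secants. In Section \ref{sHilbert} we prove the main result, Theorem \ref{tMain}: only the first two Hilbert functions occur. The remaining sections are not needed for this. In Sections \ref{sQuadric} and \ref{sDimensions} we show that the surfaces with the second function form an irreducible unirational family of dimension $41$ (Theorem \ref{tFamily}), and in Section \ref{sConstruction} we describe the general member by linkage (Theorem \ref{tLink}). Both statements are proved in \cite{BR} with the help of a computer. Here only the existence of one surface, quoted from \cite{BEL}, rests on a machine calculation.

Several ideas are taken from \cite{BR}: the plane quintic and its residual pencil, the multisecant lines attached to functionals on $H^1(\sI_S(4))$ (which go back to \cite{Po}), the quadric $Q$ swept out by these lines, the union $S\cup P\cup Q$, and the Bordiga surface of Section \ref{sConstruction}. No lemma of \cite{BR} is used.

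\section{Preliminaries}\label{sPrelim}

\begin{notation}
We work over $\CC$ and write

\begin{tabular}{ll}
$S\subset\PP^4$ & a smooth rational surface of degree and sectional genus $11$\\
$H$, $K$ & its hyperplane class and canonical class\\
$W$ & the space of linear forms on $\PP^4$\\
$T=\Sym W$ & the homogeneous coordinate ring of $\PP^4$\\
$W_\sigma$ & the linear forms that vanish on a linear subspace $\sigma$\\
$a$ & the number $h^0(\sI_S(4))$.
\end{tabular}
\end{notation}

Adjunction and the double point formula give
\[
H^2=11,\qquad HK=9,\qquad K^2=-11.
\]
The values of $\chi(\sO_S(n))=\frac{11}2n^2-\frac92n+1$ for $n=1,\dots,5$ are $2,14,37,71,116$. Since $p_g=0$, we have $H^2(\sO_S(E))=0$ for every divisor $E\ge0$. Our starting point is the same as in \cite[Section 6]{BR}.

\begin{thm}[Popescu \cite{Po}]\label{tPo}
$H^0(\sI_S(3))=0$, and $H^1(\sI_S(n))=0$ for $n\le2$.
\end{thm}

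It follows that $h^1(\sO_S(1))=3$ and $h^1(\sO_S(2))=1$, and that no hyperplane section of $S$ lies on a cubic surface.

The following three results are not used in the proof of Theorem \ref{tMain}.
\begin{enumerate}
\item There are surfaces $S$ with $a=0$ \cite{DES}, and with $a=1$ \cite{BEL}.
\item On a smooth connected nonrational curve of degree $d$ that spans $\PP^3$, the surfaces of degree $d-3$ cut out a complete linear system \cite{GLP}.
\item Let ten points of $\PP^2$ lie on no cubic, with no four on a line. Then the quartics through them embed the blowup in $\PP^4$ as a Bordiga surface, whose ideal is generated by the maximal minors of a $4\times3$ matrix of linear forms \cite{Gi}.
\end{enumerate}

\section{Planes}\label{sPlanes}

For a plane $\Pi$ let $C_\Pi$ be the curve part of the scheme $S\cap\Pi$. It is a divisor, possibly zero, on both $S$ and $\Pi$. The hyperplanes through $\Pi$ cut out $C_\Pi$ plus a pencil in $|H-C_\Pi|$ with finite base scheme $R_\Pi$. The ideal of $S\cap\Pi$ on $S$ is $\sI_{R_\Pi}(-C_\Pi)$.

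\begin{prop}\label{pQuintic}
There is exactly one plane $P$ with $\deg C_P\ge5$, and $C_P$ is a quintic.
\end{prop}

\begin{proof}
For any plane $\Pi$ we have exact sequences
\begin{gather*}
0\to\sO_S(C_\Pi)\to W_\Pi\otimes\sO_S(H)\to\sI_{R_\Pi}(2H-C_\Pi)\to0,\\
0\to\sI_{R_\Pi}(2H-C_\Pi)\to\sO_S(2H)\to\sO_{S\cap\Pi}(2)\to0.
\end{gather*}
As $\sO_S(C_\Pi)$ and $\sO_S(H)$ have no $H^2$, they give
\[
H^1(\sO_S(2))\big/W_\Pi H^1(\sO_S(1))\cong H^1(\sO_{C_\Pi}(2)).
\]
The left side has dimension at most $1$, and the right side has dimension $h^0(\sO_{\PP^2}(\deg C_\Pi-5))$. So $\deg C_\Pi\le5$, with equality if and only if $W_\Pi$ annihilates $H^1(\sO_S(1))$.

The annihilator of $H^1(\sO_S(1))$ in $W$ has dimension at least $5-3=2$. If it were larger, all planes through some line $L$ would contain a quintic of $S$. But a general plane through $L$ contains no curve of $S$ other than $L$, and is not tangent to $S$ along $L$.
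\end{proof}

We set $C=C_P$, $R=R_P$, $D=H-C$ and $\delta=D^2=\deg R$. The class $D$ is nef.

\begin{prop}\label{pHodge}
We have $\delta\le1$ and $C^2=\delta-1$, and $D-C$ is not effective.
\end{prop}

\begin{proof}
From $HD=6$ we get $C^2=\delta-1$. Adjunction gives $C^2+KC=10$, so $KD=\delta-2$. By the Hodge index theorem the Gram determinant of $H,K,D$ is nonnegative:
\[
0\le\det\begin{pmatrix}11&9&6\\9&-11&\delta-2\\6&\delta-2&\delta\end{pmatrix}=136-50\delta-11\delta^2.
\]
Hence $\delta\le1$. Finally $D(D-C)=2\delta-6<0$.
\end{proof}

So $R$ is empty or one reduced point. Let $X=S\cup P$ and
\[
\sA=\ker(\sO_S\oplus\sO_P\to\sO_C).
\]
There are exact sequences
\begin{equation}\label{eGlue}
0\to\sO_S(-C)\to\sA\to\sO_P\to0,\qquad0\to\sO_P(-5)\to\sA\to\sO_S\to0.
\end{equation}
The first one shows that $\sA/\sO_X\cong\sO_R$. Define
\[
A=\bigoplus_nH^0(\sA(n)),\qquad N=A/(T\cdot1).
\]
The sheaf associated with $N$ is $\sO_R$. The second sequence gives
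\begin{equation}\label{eRao}
H^1(\sI_S(n))=\coker\bigl(H^0(\sO_P(n-5))\to N_n\bigr).
\end{equation}

\begin{prop}\label{pRes}
We have $H^1(\sA(n))=H^1(\sO_S(nH-C))=0$ for all $n$, and $H^2(\sA(n))=0$ for $n\ge1$. The minimal free resolution of $A$ is
\[
0\to T(-5)^6\to T(-4)^9\to T\oplus T(-3)^2\to A\to0.
\]
Furthermore $\dim N_3=2$, $\dim N_4=a+1$ and $h^0(\sI_X(5))\ge9$.
\end{prop}

\begin{proof}
Since $C$ is a plane curve, $H^0(\sO_S(n))\to H^0(\sO_C(n))$ is onto. So $H^1(\sO_S(nH-C))$ is the kernel of $H^1(\sO_S(n))\to H^1(\sO_C(n))$. For $n\le0$ the source is zero. For $n\ge1$ the divisor $nH-C$ is effective, so $H^2(\sO_S(nH-C))=0$ and the map is onto. For $n=1,2$ both spaces have the same dimension, namely $3$ and $1$, so the map is bijective. Thus $\sO_S(-C)$ is $3$-regular, which settles $n\ge3$. By \eqref{eGlue} the same vanishing holds for $\sA$.

Hence $A$ is Cohen--Macaulay of regularity at most $3$. For $n\ge1$ we have $\dim A_n=\chi(\sO_S(n))+\binom{n-3}2$, which takes the values $5,15,37,71,117$ for $n=1,\dots,5$. The map $T\to A$ is injective in degrees $\le3$. So $A$ is generated by $1$ and two elements of degree $3$, with no relation in degree $\le3$. By regularity the relations have degree $4$ and their syzygies have degree $5$. There are $70+10-71=9$ relations, and so $6$ syzygies.

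Every quartic through $S$ contains $C$, and therefore $P$. So $\dim N_4=71-(70-a)$. Finally $h^0(\sI_X(5))\ge126-117$.
\end{proof}

In particular $N$ is the cokernel of a matrix of linear forms
\[
\beta\colon T(-4)^9\to T(-3)^2.
\]
For a point $p$ and $n\ge4$ this gives
\begin{equation}\label{ePoint}
(N/W_pN)_n\cong\coker\beta(p)\cong\sO_R\otimes\CC(p).
\end{equation}
If $\sF$ is the kernel sheaf of $\beta$, the resolution yields an exact sequence
\begin{equation}\label{eF}
0\to\sO(-5)^6\to\sF\to\sI_X\to0.
\end{equation}

\section{Lines}\label{sLines}

\begin{defn}
A line $L$ is \emph{special} if it misses $R$ and $W_LN_3\ne N_4$.
\end{defn}

\begin{lem}\label{lSecant}
If $L$ misses $R$, then $H^1(\sI_X(4)|_L)\cong N_4/W_LN_3$. If moreover $L\not\subset X$, then $L$ is special if and only if $\deg(L\cap X)\ge6$.
\end{lem}

\begin{proof}
The map $\beta$ is surjective along $L$, so
\[
0\to\sF(4)|_L\to\sO_L^9\to\sO_L(1)^2\to0
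\]
is exact and $H^1(\sF(4)|_L)=N_4/W_LN_3$. By \eqref{eF}, $\sI_X(4)|_L$ is the cokernel of a map $\sO_L(-1)^6\to\sF(4)|_L$, so it has the same $H^1$. If $L\not\subset X$, then $\sI_X|_L$ modulo torsion is $\sO_L(-\deg(L\cap X))$.
\end{proof}

So a special line lies on every quintic that contains $X$.

\begin{lem}\label{lPlane}
In every plane $\Pi$ there is a finite set that meets all special lines contained in $\Pi$.
\end{lem}

\begin{proof}
The finitely many lines in $S\cap\Pi$ can be ignored, and so can $P\cap\Pi$ if it is a line. Let $\Pi\ne P$. Any other line $L\subset\Pi$ that misses $R_\Pi$ satisfies
\[
\deg(L\cap X)\le\deg(L\cap S)+\deg(L\cap P)\le\deg C_\Pi+1\le5,
\]
so it is not special.

Now let $\Pi=P$, and consider
\[
\sG=\ker\bigl(\sI_P/\sI_P^2=W_P\otimes\sO_P(-1)\to\sO_C(-C)\bigr).
\]
This is a vector bundle of rank $2$ on $P$ with $c_1=-7$. The natural map $\sI_X|_P\to\sG$ is onto outside $R$, and bijective outside $S$. Since $D-C$ is not effective, $H^0(\sG(1))=0$. By Serre duality $H^2(\sG(3))=0$, so
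\[
h^0(\sG(3))\ge\chi(\sG(3))\ge12-\chi(\sO_C(3H-C))=1+\delta.
\]
The first twist $\sG(k)$ with a nonzero section therefore has $k=2$ or $k=3$. This section vanishes on a finite scheme $Z$ and gives
\[
0\to\sO_P(-k)\to\sG\to\sI_Z(k-7)\to0.
\]
If a line $L\subset P$ is not in $S$ and misses $R\cup Z$, we obtain $H^1(\sI_X(4)|_L)=H^1(\sG(4)|_L)=0$.
\end{proof}

\begin{prop}\label{pGeneral}
A general hyperplane contains no special line.
\end{prop}

\begin{proof}
Suppose that an irreducible form $g$ divides all quintics through $X$. At least nine of these are independent, so $\deg g\le3$. Then $g$ does not vanish on $S$, so the cofactors do. By Theorem \ref{tPo} they are quartics and $g$ is linear. If $f$ is such a quartic, then $f$ vanishes on $X$, so $g$ divides $wf$ for all $w\in W$. Hence $f/g$ is a cubic through $S$, a contradiction.

The common zero set $\Sigma$ of these quintics thus has dimension $2$, and it contains all special lines. By Bertini's theorem, the only lines of $\Sigma$ in a general hyperplane are its intersections with the finitely many planes in $\Sigma$. By Lemma \ref{lPlane} these lines are not special.
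\end{proof}

\section{Rational surfaces with $d=11$, $\pi=11$}\label{sHilbert}

\begin{prop}\label{pOnto}
For a general $x\in W$ we have $xN_3=N_4$. In particular $a\le1$.
\end{prop}

\begin{proof}
Suppose that $0\ne\varphi\in N_4^*$ vanishes on $xN_3$. The forms $w\in W$ with $\varphi(wN_3)=0$ make up a space of dimension at least $5-2=3$ that contains $x$. So $\varphi(W_LN_3)=0$ for some line $L$ in the hyperplane $x=0$. This hyperplane misses $R$, so $L$ is special, contrary to Proposition \ref{pGeneral}.
\end{proof}

\begin{lem}\label{lNoLine}
If $a=1$, there is no line $L$ with $W_LN_3=0$.
\end{lem}

\begin{proof}
Otherwise $N$ is a module over a polynomial ring in two variables, with two generators and $4-\dim N_4=2$ linear relations. Then $\dim N_n\ge2$ for all $n\ge3$. But $\dim N_n=\delta\le1$ for large $n$.
\end{proof}

\begin{prop}\label{pFive}
$\dim N_n\le\delta$ for $n\ge5$.
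\end{prop}

\begin{proof}
By Proposition \ref{pOnto} we have $xN_n=N_{n+1}$ for all $n\ge3$, so it suffices to treat $n=5$. For $0\ne\theta\in N_5^*$ consider the map
\[
W\to N_4^*,\qquad w\mapsto\theta(w\,\cdot\,).
\]
Suppose that it has rank $2$. Then $a=1$, the map is onto, and its kernel is $W_L$ for a line $L$. As $\theta(wW_LN_3)=0$ for all $w$, we get $W_LN_3=0$, contrary to Lemma \ref{lNoLine}.

So the rank is at most $1$, and $\theta$ vanishes on $W_pN_4$ for some point $p$. By \eqref{ePoint} we have $\delta=1$ and $p=R$. Thus $N_5=0$ if $\delta=0$. If $\delta=1$, then $N_5=(N/W_RN)_5$, which has dimension $1$.
\end{proof}

\begin{thm}\label{tMain}
Let $S\subset\PP^4$ be a smooth rational surface of degree $11$ and sectional genus $11$. Then the Hilbert function of $S$ equals $\frac{11}2n^2-\frac92n+1$ for $n\ge5$, and its values for $n=1,\dots,5$ are
\[
(5,15,35,70,116)\quad\text{or}\quad(5,15,35,69,116).
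\]
\end{thm}

\begin{proof}
The values for $n\le4$ are given by Theorem \ref{tPo} and Proposition \ref{pOnto}. Let $n\ge5$. The map $\sO_P(-5)\to\sA/\sO_X=\sO_R$ is onto, because $\sO_X\to\sO_S$ is. Since $R$ is at most one point, the composite
\[
H^0(\sO_P(n-5))\to N_n\to H^0(\sO_R)
\]
is onto. By Proposition \ref{pFive} the second map is bijective, so the first is onto, and $H^1(\sI_S(n))=0$ by \eqref{eRao}. By Proposition \ref{pRes}, $H^1(\sO_S(n))$ injects into $H^1(\sO_C(n))=0$. So the Hilbert function equals $\chi(\sO_S(n))$.
\end{proof}

\begin{rem}
In \cite{BR} the weaker bound $\delta\le2$ is obtained, and the third Hilbert function belongs to the case $\delta=2$. In that case the determinant in Proposition \ref{pHodge} would be $-8$.
\end{rem}

\section{Rational surfaces with $d=11$, $\pi=11$, $a=1$}\label{sQuadric}

From now on $a=1$. By \eqref{eRao} and the restriction sequence, a linear form that annihilates $N_3$ cuts $S$ in a curve that lies on $1+2=3$ independent quartic surfaces.

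Multiplication defines a linear map
\[
\mu\colon N_3\otimes N_4^*\to W^*,
\]
which is the linear part of the matrix called $B$ in \cite{BR}. Let $\Pi\subset\PP^4$ be the linear space given by its image, so that $W_\Pi N_3=0$. For $\varphi\ne0$ let $L_\varphi\subset\Pi$ be given by $\mu(N_3\otimes\varphi)$. A linear space $\sigma$ contains $L_\varphi$ if and only if $\varphi(W_\sigma N_3)=0$. By \eqref{ePoint}, each $L_\varphi$ is either a line or the point $R$, and the point occurs if and only if $\delta=1$. The special lines are the $L_\varphi$ that miss $R$.

\begin{prop}\label{pQuadric}
The map $\mu$ is injective. So $\delta=0$, and the $L_\varphi$ form one ruling of a smooth quadric surface $Q\subset\Pi=\PP^3$.
\end{prop}

\begin{proof}
Otherwise $\Pi$ is a plane by Lemma \ref{lNoLine}, and $\ker\mu$ is spanned by one tensor. If this tensor has rank $2$, the $L_\varphi$ are the tangents of a smooth conic and $R$ is empty. This contradicts Lemma \ref{lPlane}. So it has rank $1$. Then one $L_\varphi$ is the point $R$, and the others are distinct lines that miss $R$. Hence $\delta=1$, and all quintics through $X$ contain $\Pi$.

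The residual pencil has a single reduced base point, so its general member $D$ is smooth. It is connected because it is nef and big. Since $D^2+KD=0$, it is an elliptic sextic.

Suppose that $\Pi=P$. Then the hyperplane section $C+D$ lies on three independent quartics. They contain $P$, so $D$ lies on three independent cubics. But by \cite{GLP} it lies on only $20-18=2$.

Suppose that $\Pi\ne P$. Let $H_x$ be the hyperplane of a general $x\in W$, and let $L=\Pi\cap H_x$. The sequence
\[
0\to\sF|_{H_x}\to\sO_{H_x}(-4)^9\to\sO_{H_x}(-3)^2\to0
\]
and Proposition \ref{pOnto} show that $\sF|_{H_x}$ is $5$-regular. So $\sF(5)|_{H_x}$ is generated by its $36-20=16$ sections. Since $h^0(\sF(4))=1$ and $h^0(\sF(5))=45-30+\dim N_5=16$, a subspace of dimension $15$ comes from $\PP^4$. This subspace maps to zero in the quotient $\sO_L(5-\deg(L\cap X))$, because the quintics through $X$ contain $L$. So this quotient is generated by one section, and $\deg(L\cap X)=5$.

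As $\deg C_\Pi\le4$, the general line $L$ of $\Pi$ must meet $P$. Hence we can write $W_P=\langle y_0,y_1\rangle$ with $y_0|_\Pi=0$. Let $C+D_0$ be the divisor of $y_0$ on $S$. For a local section $g$ of $\sI_{D_0}$ there is a $g'$ with $y_1g-y_0g'\in\sI_S\cap\sI_P=\sI_X$. Restricting to $L$ gives $5\le1+\deg(L\cap D_0)$. So $C_\Pi$ is a quartic contained in $D_0$. Since $p_g=q=0$, we get
\[
3=h^0(\omega_{C_\Pi})=h^0(K+C_\Pi)\le h^0(K+D)=h^0(\omega_D)=1,
\]
a contradiction.
\end{proof}

Now $\sA=\sO_X$ and $\sI_S/\sI_X\cong\sO_P(-5)$. By Propositions \ref{pRes} and \ref{pFive} we have $H^1_*(\sI_X)=N=N_3\oplus N_4$ and $H^2_*(\sI_X)=0$, and $\sI_X$ is $6$-regular. We write $\sO_Q(i,j)$ for the line bundle with degree $i$ on the lines $L_\varphi$ and degree $j$ on the other ruling.

\begin{prop}\label{pACM}
We have $\sI_X\sO_Q\cong\sO_Q(-6,-3)$. The surface $U=S\cup P\cup Q$ is arithmetically Cohen--Macaulay, with resolution
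\[
0\to\sO(-6)^4\to\sO(-5)^4\oplus\sO(-4)\to\sI_U\to0.
\]
\end{prop}

\begin{proof}
Write $\sI_X\sO_Q=\sI_Z(-i,-j)$ with $Z$ finite. Lemma \ref{lSecant} gives $i\ge6$. As $\sI_X(6)$ is globally generated, $i=6$ and $Z$ is empty. Consider
\[
\rho\colon N_4\to H^1(\sO_Q(-2,4-j))=H^0(\sO_{\PP^1}(4-j)),
\]
where $\PP^1$ parametrizes the lines $L_\varphi$. Evaluation at $[\varphi]$ is the map $N_4\to H^1(\sO_{L_\varphi}(-2))$. By Lemma \ref{lSecant} it is onto, with kernel $W_{L_\varphi}N_3=\ker\varphi$. So $\rho(N_4)$ is a pencil without base points that defines a bijection $\PP^1\to\PP^1$. Hence $j=3$ and $\rho$ is bijective. A general $x\in W$ maps $N_3$ bijectively to $N_4$, so $N_3\to H^1(\sO_Q(-3,0))$ is bijective too.

Thus $H^1_*(\sI_X)\cong H^1_*(\sO_Q(-6,-3))$. The sequence
\[
0\to\sI_U\to\sI_X\to\sO_Q(-6,-3)\to0
\]
now shows that $H^2_*(\sI_U)=0$, that $H^1(\sI_U(n))=0$ for $n\le5$, and that $H^3(\sI_U(2))=0$. So $\sI_U$ is $5$-regular and $H^1_*(\sI_U)=0$. For $n=3,4,5$ we have $h^0(\sI_U(n))=0,1,9$, and this determines the resolution.
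\end{proof}

\begin{prop}\label{pPosition}
$P\cap\Pi$ is a line $L$ on $Q$ that meets all $L_\varphi$.
\end{prop}

\begin{proof}
Suppose that a general $L_\varphi$ misses $P$. Then it is a $6$-secant of $S$, so every quintic through $S$ contains $Q$. Since $H^1(\sI_X(5))=0$, the sheaf $\sI_S$ is generated by $\sI_X$ and one quintic. Hence $\Gamma=S\cap Q$ equals $X\cap Q$, and $h^1(\sO_\Gamma(1))=h^2(\sO_Q(-5,-2))=4$. But $H-\Gamma$ is effective, so $H^1(\sO_\Gamma(1))$ is a quotient of the $3$-dimensional space $H^1(\sO_S(1))$. Therefore $P$ meets all $L_\varphi$.

It remains to exclude $P\subset\Pi$. In that case the three quartics through $S\cap\Pi$ contain $P$. They also contain $Q$, as a general $L_\varphi$ meets $S$ in length at least $5$. So they are the products of one cubic with three independent linear forms. The cubic vanishes on $S\cap\Pi$ outside one point, hence everywhere, since this curve has no embedded points. This contradicts Theorem \ref{tPo}.
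\end{proof}

\section{Counting dimensions}\label{sDimensions}

The pairs $(P,Q)$ as in Proposition \ref{pPosition} form one orbit of $\mathrm{PGL}_5$, of dimension $13+1+2=16$. We fix the pair
\[
P=\{x_2=x_3=0\},\qquad Q=\{(su:sv:tu:tv:0)\}.
\]
Then $L=\{t=0\}$, and the entries of $\nu=(s^3,s^2t,st^2,t^3)$ form a basis of $H^0(\sO_Q(3,0))$. Call a vector
\[
c=(c_0,\,x_4l_1,\,x_4l_2,\,x_4l_3)
\]
of quadratic forms on $P$ \emph{admissible} if the linear forms $l_1,l_2,l_3$ are independent. Up to scalars, such vectors form an open subset of $\PP^{14}$. Let $\sM_c$ be the image of $(\nu,c)\colon\sO^4\to\sO_Q(3,0)\oplus\sO_P(2)$, and put
\[
V_n(c)=\{r\in T_n^4\mid r\cdot\nu=0\text{ on }Q\text{ and }r\cdot c=0\text{ on }P\}.
\]

\begin{lem}\label{lCount}
For admissible $c$ there is an exact sequence
\begin{equation}\label{eM}
0\to\sO_P(1)\to\sM_c\to\sO_Q(3,0)\to0,
\end{equation}
and $\dim V_1(c)=4$, $\dim V_2(c)=32$.
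\end{lem}

\begin{proof}
If $r\cdot\nu=0$, then $r_0$ vanishes on $L$, so $x_4$ divides $r\cdot c$. Let $\varepsilon_0,\dots,\varepsilon_3$ be the unit vectors. For $i=1,2,3$ the vectors
\[
x_4\varepsilon_i,\qquad x_0\varepsilon_i-x_2\varepsilon_{i-1},\qquad x_1\varepsilon_i-x_3\varepsilon_{i-1}
\]
are relations for $\nu$, and their products with $c$ span $x_4H^0(\sO_P(2))$. So for $n\ge1$ the image of $T_n^4$ is an extension of $H^0(\sO_Q(n+3,n))$ by $x_4H^0(\sO_P(n+1))$. This gives the sequence and the dimensions $20-10-6$ and $60-18-10$.
\end{proof}

Consider pairs $([c],[r])$ such that $c$ is admissible, a basis of $V_1(c)$ has nonzero determinant, and $[r]\in\PP(V_2(c)/WV_1(c))=\PP^{11}$. The basis and $r$ are the columns of a $4\times5$ matrix. Let $\sY$ be the open set of pairs for which the maximal minors of this matrix define a surface. If nonempty, $\sY$ is an irreducible rational variety of dimension $14+11=25$.

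\begin{thm}\label{tFamily}
The smooth rational surfaces of degree $11$ and sectional genus $11$ with Hilbert function $(5,15,35,69,116,\dots)$ form an irreducible unirational family of dimension $41$. For each of them $S\cup P\cup Q$ is arithmetically Cohen--Macaulay, and is defined by the maximal minors of a $4\times5$ matrix with four linear columns and one quadratic column.
\end{thm}

\begin{proof}
The last statement is Proposition \ref{pACM}. For the rest we use the duality $(-)^\vee=\mathcal{E}xt^2(-,\sO(-6))$, which is exact on Cohen--Macaulay sheaves of codimension $2$ and commutes with base change in flat families of them.

First let $S$ be a surface with the fixed pair $(P,Q)$. The $4\times5$ matrix presents $\sO_U^\vee=\omega_U(-1)$. The sheaf $\sI_S/\sI_U$ is an extension of $\sO_P(-5)$ by $\sO_Q(-6,-3)$. So its dual $\sM$ fits into exact sequences
\[
0\to\omega_S(-1)\to\omega_U(-1)\to\sM\to0,\qquad0\to\sO_P(1)\to\sM\to\sO_Q(3,0)\to0.
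\]
The kernel of $\omega_U(-1)\to\sO_Q(3,0)$ is $\omega_X(-1)$, which has no sections because $H^2(\sO_X(1))=0$. We may therefore choose the four generators of $\omega_U(-1)$ so that they map to $\nu$.

Multiplication by $x_4$ kills $\sO_Q(3,0)$, so it maps $\sM$ to the subsheaf $\sO_P(2)$ of $\sM(1)$. This map is injective on $\sO_P(1)$. Hence $\sM$ embeds in $\sO_Q(3,0)\oplus\sO_P(2)$, and the generators map to $(\nu,c)$ for some vector $c$. The induced map $\sO_Q(3,0)\to\sO_L(2)$ factors through restriction to $L$, so $x_4$ divides $c_1,c_2,c_3$.

The entries of $c$ are independent. Otherwise some nonzero section $w$ of $\omega_U(-1)$ satisfies $x_4w\in H^0(\omega_S)=0$. Then a combination of the linear columns is divisible by $x_4$, and so is their determinant. But this determinant is the quartic through $S$, which is irreducible by Theorem \ref{tPo}.

Thus $c$ is admissible and $\sM=\sM_c$. The linear columns are a basis of $V_1(c)$, and the quadratic column lies in $V_2(c)$. So $S$ determines a point of $\sY$.

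Conversely, a point $y\in\sY$ gives a determinantal surface $U_y$ and a surjection $\omega_{U_y}(-1)\to\sM_c$. By \eqref{eM} the sheaf $\sM_c$ is Cohen--Macaulay. So $\sM_c^\vee$ is an ideal in $\sO_{U_y}$, and these ideals define a flat family of subschemes $S_y$. If $y$ comes from $S$, then $S_y=S$. Let $\sY^\circ$ be the open set where $S_y$ is smooth. By \cite{BEL} it contains a point with $S_y$ rational. Since $\sY^\circ$ is connected and rationality of surfaces is invariant under deformation, all $S_y$ with $y\in\sY^\circ$ are rational. They lie on a quartic, so they belong to our family. Hence $\mathrm{PGL}_5\times\sY^\circ$ maps onto the family, which is therefore irreducible and unirational.

For $y\in\sY^\circ$ the dual of \eqref{eM} shows that $U_y=S_y\cup P\cup Q$, that $\sI_{S_y}\sO_P\cong\sO_P(-5)$, and that $\sI_{S_y\cup P}\sO_Q\cong\sO_Q(-6,-3)$. By Proposition \ref{pQuintic} and Lemma \ref{lSecant}, the pair attached to $S_y$ is $(P,Q)$. The first part of the proof then recovers $y$ from $S_y$. So the family has dimension $16+25=41$.
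\end{proof}

\section{Construction}\label{sConstruction}

To describe the general member we need one Bordiga surface in special position. We use the surface of \cite[Section 9]{BR}.

\begin{construction}\label{cB}
Let $\Gamma\subset\PP^2$ be an irreducible quartic with three nodes $p_1,p_2,p_3$. Let a general line $\ell$ through $p_1$ meet $\Gamma$ again in $p_4,p_5$, and choose general points $p_6,\dots,p_{10}$ on $\Gamma$. No four of the ten points are collinear, and by B\'ezout's theorem they lie on no cubic. Let $B\subset\PP^4$ be the resulting Bordiga surface, with exceptional lines $E_i$. On $B$ the curve $\ell$ becomes a line with $\ell^2=-2$. The curve $\Gamma$ becomes a twisted cubic, and $\Gamma+E_1+E_2+E_3$ is a hyperplane section.

Let $Q$ be the quadric surface through $E_1,E_2,E_3$. Let $L\subset Q$ be the line of the other ruling through $\ell\cap E_1$, and let $P$ be the span of $L$ and $\ell$. Choose coordinates as in Section \ref{sDimensions}.
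\end{construction}

\begin{lem}\label{lB}
No cubic contains $B\cup Q$, and no cubic contains $B\cup P$.
\end{lem}

\begin{proof}
Neither $B$ nor its hyperplane section lies on a quadric. In particular $\Gamma\not\subset Q$. As $\Gamma$ is not planar, a cubic through $B\cup Q$ vanishes on the hyperplane of $Q$, and so it is zero.

The curve $\Gamma$ meets $E_1\cup E_2\cup E_3$ in six points, and therefore meets $Q$ nowhere else. So $B\cap Q=E_1\cup E_2\cup E_3$ as sets. Let $H_B$ be the hyperplane class. The net $|H_B-\ell|$ consists of the cubics through seven points, no three on a line and no six on a conic. It defines a morphism that contracts only $E_1,E_4,E_5$. None of these lines lies in $P$, because $E_4$ and $E_5$ miss $L$, while $P$ meets the hyperplane of $Q$ in $L\ne E_1$. Hence the pencil in $|H_B-\ell|$ cut out by $x_2,x_3$ has no fixed component.

Suppose that $x_2q_2+x_3q_3$ vanishes on $B$, with quadrics $q_2,q_3$. Then on $B$ we have $(q_2,q_3)=w\,(x_3,-x_2)$ for a section $w$ of $H_B+\ell$. Since $\ell(H_B+\ell)<0$, the section $w$ comes from a linear form. As $B$ lies on no quadric, the equality holds on $\PP^4$, and the cubic is zero.
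\end{proof}

\begin{thm}\label{tLink}
The general surface $S$ of Theorem \ref{tFamily} is linked $(4,5)$ to $P\cup Q\cup B$, where $B$ is a smooth Bordiga surface. The intersection $P\cap Q$ is the line $L$, and $B\cap Q$ consists of three distinct lines that meet $L$. The intersection $B\cap P$ consists of a line different from $L$ and two points of $L$. In particular the components and their pairwise intersections are smooth, that is, the union is Zappatic.
\end{thm}

\begin{proof}
The pairs $(c,V')$, with $c$ admissible and $V'\subset V_1(c)$ of dimension $3$, form an irreducible variety. A basis of $V'$ is a $4\times3$ matrix. Let $\Delta$ be the vector of its signed maximal minors, and $B$ their zero scheme. Since $\nu$ and $c$ annihilate the columns, we have $\Delta|_Q=h\nu$ for a cubic form $h(u,v)$. If $c_0|_L\ne0$, we also have $\Delta|_P=lc$ for a linear form $l$, and then $h=lc_0$ on $L$. Consider the open conditions that $B$ is a smooth surface, that $c_0|_L\ne0$, and that $h$ has three distinct roots. They imply that $B\cap Q=\{h=0\}$ and $B\cap P=\{l=0\}\cup\{c_0=x_4=0\}$ are as stated.

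Construction \ref{cB} shows that these conditions can be satisfied. Let $h$ be the equation of $E_1+E_2+E_3$ on $Q$. By Lemma \ref{lB}, the cubics through $B$ have a basis $\Delta$ with $\Delta|_Q=h\nu$. On $P$ we have $\Delta|_P=lc$, where $l$ is the equation of $\ell$. Restriction to $L$ shows that $c_1,c_2,c_3$ vanish on $L$ and that $c_0$ does not. By Lemma \ref{lB} again, $c$ is admissible. The three linear syzygies of $\Delta$ span the required subspace $V'\subset V_1(c)$.

Now take a general $S$ and a general $V'\subset V_1(c)$. Two maximal minors of the $4\times5$ matrix involve all three columns of $V'$. They are the irreducible quartic and a quintic minimal generator of the ideal of $U$, so they are coprime. Both vanish on $U$ and on $B$. Since $11+1+2+6=20$, their complete intersection is $S\cup P\cup Q\cup B$.
\end{proof}

\end{document}
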